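\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\CGE}{\mathrm{CGE}}
\newcommand{\MLSI}{\mathrm{MLSI}}
\newcommand{\CLSI}{\mathrm{CLSI}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
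\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The complete gradient estimate on trees]{A direct proof of the complete gradient estimate for free Poisson semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wirth and Zhang: if the Cayley graph of a group is a tree, then its word-length semigroup satisfies the complete gradient estimate with constant $1$ for every operator mean, and the complete modified logarithmic Sobolev inequality with constant $2$. Both constants are optimal. The proof applies the Kadison--Schwarz inequality to one explicit multiplier, given by the length of the shortest walk across a prescribed edge. It needs no decomposition of the group, no auxiliary group and no stability theorem.
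\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE85}, gradient estimates for Markov semigroups have served both as a substitute for lower Ricci curvature bounds and as a source of logarithmic Sobolev inequalities. For a symmetric quantum Markov semigroup $(P_t)$ with derivation $\partial$, the estimate that grew out of \cite{CM17,Wir18} reads
\begin{equation}\label{eq:GE}
\norm{\partial P_t a}_\rho^2\leq e^{-2Kt}\norm{\partial a}_{P_t\rho}^2.\tag{GE}
\end{equation}
The weighted norm depends on an operator mean. The logarithmic mean leads to convexity and decay of the entropy, and the right trivial mean gives the Bakry--\'Emery condition that Junge and Zeng \cite{JZ15} studied for free groups, among other examples.

Wirth and Zhang \cite{WZ21} introduced the complete version $\CGE(K,\infty)$ of \eqref{eq:GE}. Their article culminates in the following result. If the Cayley graph of a group $G$ is a tree, then the semigroup $P_t\lambda_g=e^{-t\abs g}\lambda_g$ satisfies $\CGE(1,\infty)$ and the complete modified logarithmic Sobolev inequality $\CLSI(2)$, and neither constant can be improved. We prove this statement in full as Theorem \ref{thm:main}.

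The earlier proofs known to us all start from a small example and transport the estimate to $G$ by a stability theorem. Wirth and Zhang first treat generators built from commuting projections, reach $\IZ$ through F\o lner sets and an ultraproduct, and then prove stability under free products. Brannan, Gao and Junge \cite[Corollary 5.8]{BGJ20b} independently went from $\IZ$ to free groups by free products, working with the stronger geometric Ricci condition of \cite{LJL20}. Recently Wirth \cite{Wir26} showed that this condition is stable under wreath products, and deduced it from the case of $\IZ_2$ whenever the Cayley graph is a partial cube, a class that includes trees. The sharp logarithmic Sobolev inequality on free groups, proved in \cite{XZ26} and again in \cite{Yao26}, is a different statement that does not involve operator coefficients.

It turns out that on a tree nothing has to be transported. Vector fields are functions $\xi(\alpha,g)$ of an edge $\alpha$ and a vertex $g$. Let $\vec P_t$ be multiplication by $e^{-t\ell}$, where
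\begin{equation*}
\ell(\alpha,g)=\text{length of the shortest walk from $e$ to $g$ that crosses $\alpha$}.
\end{equation*}
Then $\partial P_t=\vec P_t\partial$, because $\partial\lambda_g$ lives on the geodesic from $e$ to $g$. Over a fixed edge, $\vec P_t$ is a translate of $P_t$ times a scalar of size at most $e^{-t}$, so the Kadison--Schwarz inequality controls the right action with $K=1$. Reversing walks exchanges right and left. By the intertwining criterion, these three facts give \eqref{eq:GE}.

The contribution of this note is the choice of $\ell$; the tools around it are known. The criterion is \cite[Theorem 3.1]{WZ21}, which develops an idea of Carlen and Maas \cite{CM17}, and Wirth and Zhang already combined it with the Kadison--Schwarz inequality to get $K=0$ for all group von Neumann algebras. The freedom to adjust $\vec P_t$ away from the range of $\partial$ was exploited in finite dimensions by M\"unch, Wirth and Zhang \cite{MWZ24}. Our argument makes no claim about the geometric Ricci condition, and it bypasses the general stability theorems of \cite{WZ21} rather than reproving them.

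The note is arranged as follows. In Section \ref{sec:basics} we give the definitions and pass from \eqref{eq:GE} to the entropy inequality by the Cauchy--Schwarz inequality, without transport metrics or gradient flows. In Section \ref{sec:intertwining} we prove the intertwining criterion. Section \ref{sec:trees} contains the proof of the main theorem. In Section \ref{sec:projections}, which is not needed for it, we show that the theorem of \cite{WZ21} on commuting projections also follows from an explicit intertwiner.

\section{Gradient estimates and decay of the entropy}\label{sec:basics}

In this section we set up the notation, following \cite{WZ21}, and show that the gradient estimate implies the modified logarithmic Sobolev inequality.

Every finite von Neumann algebra below carries a normal faithful tracial state $\tau$. A \emph{symmetric quantum Markov semigroup} on such an algebra $\cM$ is a weak$^\ast$ continuous semigroup $(P_t)$ of normal unital completely positive maps with $\tau(P_t(a)b)=\tau(aP_t(b))$. These maps satisfy the \emph{Kadison--Schwarz inequality}
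\begin{equation*}
\abs{P_t a}^2\leq P_t(\abs a^2),\qquad a\in\cM,
\end{equation*}
where $\abs a^2=a^\ast a$. We keep the symbol $P_t$ for the extensions to $L^1(\cM)$ and $L^2(\cM)$, write $P_t=e^{-t\cL}$ on $L^2(\cM)$, and put $\cC=D(\cL^{1/2})\cap\cM$.

A \emph{differential calculus} for $(P_t)$ consists of a Hilbert space $\cH$ with commuting normal unital left and right actions $L$ and $R$ of $\cM$, an anti-unitary involution $\cJ$ with $L(a)=\cJ R(a^\ast)\cJ$, and a linear map $\partial\colon D(\cL^{1/2})\to\cH$ such that
\begin{equation}\label{eq:calculus}
\norm{\partial a}=\norm{\cL^{1/2}a}_2,\qquad \cJ\partial a=\partial(a^\ast),\qquad \partial(ab)=L(a)\partial b+R(b)\partial a.
\end{equation}
The last identity is required for $a,b\in\cC$, and the first one shows that $\partial$ is closed. The semigroup is called \emph{$\Gamma$-regular} if it has such a calculus. The closed sub-bimodule generated by the range of $\partial$ is unique up to isomorphism \cite[Section 8]{CS03}. It reduces $L$ and $R$, so the quantities $\norm{\partial a}_\rho$ defined next do not depend on the calculus.

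An \emph{operator mean} \cite{KA80} is a binary operation $\Lambda$ on bounded positive operators that is monotone in both arguments, continuous from above, normalized by $\Lambda(1,1)=1$, and satisfies the \emph{transformer inequality}
\begin{equation*}
C\Lambda(A,B)C\leq\Lambda(CAC,CBC),\qquad A,B,C\geq 0.
\end{equation*}
It is positively homogeneous, and on commuting operators it is given by the joint functional calculus of the scalar function $\Lambda(r,s)$. The \emph{logarithmic mean} is $\Lambda(r,s)=(r-s)/(\log r-\log s)$. For $\rho\in L^1_+(\cM)$ and $\xi\in\cH$ we set
\begin{equation*}
\hat\rho=\Lambda(L(\rho),R(\rho)),\qquad \norm{\xi}_\rho=\norm{\hat\rho^{1/2}\xi}\in[0,\infty],
\end{equation*}
using the joint functional calculus if $\rho$ is unbounded.

Let $\rho\in\cC$ be positive and invertible. For a polynomial $p$, the Leibniz rule gives $\partial p(\rho)=\tilde p(L(\rho),R(\rho))\partial\rho$ with $\tilde p(r,s)=(p(r)-p(s))/(r-s)$. Approximate $\log$ by polynomials in $C^1$ on an interval containing the spectrum of $\rho$. Since $\partial$ is closed, we get $\log\rho\in\cC$ and the familiar chain rule $\hat\rho\,\partial\log\rho=\partial\rho$ for the logarithmic mean. For this mean, the \emph{Fisher information} of $\rho$ is therefore
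\begin{equation}\label{eq:Fisher}
\cI(\rho):=\langle\partial\rho,\partial\log\rho\rangle=\norm{\partial\log\rho}_\rho^2.
\end{equation}
For arbitrary positive $\rho\in\cC$ one puts $\cI(\rho)=\lim_{\epsilon\searrow0}\cI(\rho+\epsilon)$, which is an increasing limit by the chain rule.

Finally, let $\Ent(\rho)=\tau(\rho\log\rho)$, and let $E$ be the trace-preserving conditional expectation onto the fixed-point algebra of $(P_t)$. On $L^2(\cM)$ it is the projection onto $\ker\cL$. As $\tau(\rho\log E\rho)=\tau(E\rho\log E\rho)$, the relative entropy of $\rho\in\cM_+$ with respect to $E\rho$ is $\Ent(\rho\Vert E\rho)=\Ent(\rho)-\Ent(E\rho)$.

\begin{definition}
A $\Gamma$-regular semigroup $(P_t)$ satisfies $\GE(K,\infty)$ for the mean $\Lambda$ if \eqref{eq:GE} holds for all $t\geq0$, $a\in D(\cL^{1/2})$ and $\rho\in L^1_+(\cM)$. It satisfies $\MLSI(\lambda)$ if $\lambda\,\Ent(\rho\Vert E\rho)\leq\cI(\rho)$ for all positive $\rho\in\cC$. We write $\CGE(K,\infty)$ and $\CLSI(\lambda)$ if the respective property holds for $(P_t\otimes\id_\cN)$ for every finite von Neumann algebra $\cN$.
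\end{definition}

The next implication is known \cite[Section 2]{WZ21}. We prove it by the method of Bakry and \'Emery, that is, by integrating the decay of the Fisher information; compare \cite{CM17,BGJ20a}.

\begin{proposition}\label{prop:MLSI}
If $K>0$ and $(P_t)$ satisfies $\GE(K,\infty)$ for the logarithmic mean, then it satisfies $\MLSI(2K)$.
\end{proposition}

\begin{proof}
Replacing $\rho$ by $\rho+\epsilon$ and letting $\epsilon\searrow0$, we may assume that $\rho\geq c>0$. Then $\rho_t=P_t\rho$ lies in $\cC$ and has spectrum in $[c,\norm\rho]$. Put $b=\log\rho_t$. Symmetry of $P_t$, the chain rule, the Cauchy--Schwarz inequality and \eqref{eq:GE} give
\begin{equation*}
\cI(\rho_t)=\langle\partial\rho,\partial P_tb\rangle=\langle\hat\rho\,\partial\log\rho,\partial P_tb\rangle\leq\norm{\partial\log\rho}_\rho\,e^{-Kt}\norm{\partial b}_{\rho_t}.
\end{equation*}
By \eqref{eq:Fisher}, the right side equals $e^{-Kt}\cI(\rho)^{1/2}\cI(\rho_t)^{1/2}$. Hence $\cI(\rho_t)\leq e^{-2Kt}\cI(\rho)$.

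For $\sigma,\sigma'\in\cM$ with $\sigma,\sigma'\geq c$ we have
\begin{equation*}
\bigl\lvert\Ent(\sigma')-\Ent(\sigma)-\tau\bigl((\sigma'-\sigma)(1+\log\sigma)\bigr)\bigr\rvert\leq\tfrac1{2c}\norm{\sigma'-\sigma}_2^2.
\end{equation*}
This is Taylor's estimate for $s\log s$, applied to left multiplication by $\sigma'$ and right multiplication by $\sigma$, which commute on $L^2(\cM)$, and evaluated at the vector $1$. In $L^2(\cM)$ the curve $(\rho_t)$ is continuous, differentiable for $t>0$, and tends to $E\rho$. Thus $\Ent(\rho_t)$ is continuous, tends to $\Ent(E\rho)$, and has derivative $-\langle\cL\rho_t,1+\log\rho_t\rangle_2=-\cI(\rho_t)$ for $t>0$. We conclude that
\begin{equation*}
\Ent(\rho)-\Ent(E\rho)=\int_0^\infty\cI(\rho_t)\,dt\leq\frac{\cI(\rho)}{2K}.\qedhere
\end{equation*}
\end{proof}

\section{The intertwining criterion}\label{sec:intertwining}

In this section we prove the case of \cite[Theorem 3.1]{WZ21} that we need. The argument for bounded $\rho$ is the one given there.

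\begin{lemma}\label{lem:intertwining}
Suppose that for every $t\geq0$ there is a bounded positive operator $\vec P_t$ on $\cH$ such that
\begin{enumerate}[(i)]
\item $\partial P_t=\vec P_t\partial$ on $D(\cL^{1/2})$,
\item $\cJ\vec P_t=\vec P_t\cJ$,
\item $\vec P_tR(\rho)\vec P_t\leq e^{-2Kt}R(P_t\rho)$ for all $\rho\in\cM_+$.
\end{enumerate}
Then $(P_t)$ satisfies $\GE(K,\infty)$ for every operator mean.
\end{lemma}

\begin{proof}
Let $\rho\in\cM_+$. Conjugating (iii) by $\cJ$ gives the same inequality for $L$. By the transformer inequality, monotonicity and homogeneity,
\begin{equation*}
\vec P_t\,\hat\rho\,\vec P_t\leq\Lambda\bigl(\vec P_tL(\rho)\vec P_t,\vec P_tR(\rho)\vec P_t\bigr)\leq e^{-2Kt}\widehat{P_t\rho}.
\end{equation*}
Evaluating at $\partial a$ and using (i), we obtain \eqref{eq:GE}.

For $\rho\in L^1_+(\cM)$ put $\rho^{(n)}=n-n^2(n+\rho)^{-1}\in\cM_+$. Then $\rho^{(n)}\leq\rho$, and $\norm\xi_{\rho^{(n)}}\nearrow\norm\xi_\rho$ by monotone convergence. Since $\rho\mapsto\rho^{(n)}$ preserves order, it follows that $\norm\xi_\rho$ is increasing in $\rho\in L^1_+(\cM)$. Hence $\norm{\partial P_ta}_{\rho^{(n)}}^2\leq e^{-2Kt}\norm{\partial a}_{P_t\rho}^2$, and we let $n\to\infty$.
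\end{proof}

\section{Groups whose Cayley graph is a tree}\label{sec:trees}

In this section we prove the main theorem. Let $G\neq\{e\}$ be a countable group with a generating set $S=S^{-1}\not\ni e$, finite or infinite, and assume that the graph with vertex set $G$ and edges $\{g,gs\}$, $s\in S$, is a tree. These are the groups $\IZ^{\ast k}\ast\IZ_2^{\ast l}$ with their standard generators, although we will not use this. Write $d$ for the graph metric, which is invariant under left translations, and $\abs g=d(e,g)$.

Let $\cE$ be the set of oriented edges. For $\alpha\in\cE$, let $\chi_\alpha$ be the indicator function of the half of the tree into which $\alpha$ points. Then $\chi_{k\alpha}(kg)=\chi_\alpha(g)$, and $\chi_\alpha(g)\neq\chi_\alpha(h)$ exactly when the geodesic from $g$ to $h$ crosses $\alpha$ in one of the two directions. In particular,
\begin{equation}\label{eq:distance}
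\sum_{\alpha\in\cE}\abs{\chi_\alpha(g)-\chi_\alpha(h)}^2=2d(g,h).
\end{equation}
By Schoenberg's theorem, $\lambda_g\mapsto e^{-t\abs g}\lambda_g$ is therefore a symmetric quantum Markov semigroup on the group von Neumann algebra $L(G)$, as observed by Haagerup \cite{Haa79}. We call it the \emph{word-length semigroup}.

To obtain the complete estimates, we fix a finite von Neumann algebra $\cN$ and work on $\cM=L(G)\bar\otimes\cN$. We identify $L^2(\cM)$ with $\ell^2(G;L^2(\cN))$ through $a=\sum_g\lambda_g\otimes a(g)$, so that
\begin{equation*}
(ab)(g)=\sum_{k\in G}a(k)b(k^{-1}g),\qquad a^\ast(g)=a(g^{-1})^\ast,\qquad (P_ta)(g)=e^{-t\abs g}a(g).
\end{equation*}
Such convolutions converge absolutely in $L^1(\cN)$.

The differential calculus is the usual one attached to the edge cocycle of the tree. Let $\cH=\bigoplus_{\alpha\in\cE}L^2(\cM)$, write $\xi(\alpha,g)=\xi_\alpha(g)$, and let $R$ be componentwise right multiplication. Put
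\begin{equation*}
(\cJ\xi)(\alpha,g)=-\xi(g^{-1}\alpha,g^{-1})^\ast,\qquad(\partial a)(\alpha,g)=\tfrac1{\sqrt2}\bigl(\chi_\alpha(g)-\chi_\alpha(e)\bigr)a(g).
\end{equation*}
Then $\cJ$ is an anti-unitary involution, and $L(a):=\cJ R(a^\ast)\cJ$ is the normal left action
\begin{equation*}
(L(a)\xi)(\alpha,g)=\sum_{k\in G}a(k)\,\xi(k^{-1}\alpha,k^{-1}g),
\end{equation*}
which commutes with $R$. The first identity in \eqref{eq:calculus} follows from \eqref{eq:distance}, and the second from $\chi_{k\alpha}(kg)=\chi_\alpha(g)$. For the Leibniz rule, multiply the $k$-th term of $(ab)(g)$ by
\begin{equation*}
\chi_\alpha(g)-\chi_\alpha(e)=\bigl(\chi_{k^{-1}\alpha}(k^{-1}g)-\chi_{k^{-1}\alpha}(e)\bigr)+\bigl(\chi_\alpha(k)-\chi_\alpha(e)\bigr)
\end{equation*}
and sum over $k$. Thus $(P_t)$ is $\Gamma$-regular.

\begin{theorem}[Wirth--Zhang]\label{thm:main}
If the Cayley graph of $G$ is a tree, then the word-length semigroup on $L(G)$ satisfies $\CGE(1,\infty)$ for every operator mean, as well as $\CLSI(2)$. Both constants are optimal.
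\end{theorem}

\begin{proof}
Let $\ell(\alpha,g)$ be the length of the shortest walk from $e$ to $g$ that crosses $\alpha$ in at least one direction; walks may backtrack. Define a positive contraction on $\cH$ by
\begin{equation*}
(\vec P_t\xi)(\alpha,g)=e^{-t\ell(\alpha,g)}\xi(\alpha,g).
\end{equation*}
We check the conditions of Lemma \ref{lem:intertwining} with $K=1$.

(i) If $(\partial a)(\alpha,g)\neq0$, then the geodesic from $e$ to $g$ crosses $\alpha$, so $\ell(\alpha,g)=\abs g$. Hence $\vec P_t\partial=\partial P_t$.

(ii) Reversing a walk and translating it by $g^{-1}$ shows that $\ell(\alpha,g)=\ell(g^{-1}\alpha,g^{-1})$. Hence $\vec P_t$ commutes with $\cJ$.

(iii) Fix $\alpha$ and let $y$ be its endpoint farther from $e$, so that $\abs y\geq1$. A walk starting at $e$ crosses $\alpha$ if and only if it visits $y$. Thus $\ell(\alpha,g)=\abs y+\abs{y^{-1}g}$ for all $g$, which means that
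\begin{equation*}
(\vec P_t\xi)_\alpha=e^{-t\abs y}\,\lambda_yP_t(\lambda_y^\ast\xi_\alpha).
\end{equation*}
If $\xi_\alpha\in\cM$, the Kadison--Schwarz inequality gives
\begin{equation*}
\abs{(\vec P_t\xi)_\alpha}^2=e^{-2t\abs y}\abs{P_t(\lambda_y^\ast\xi_\alpha)}^2\leq e^{-2t}P_t(\abs{\xi_\alpha}^2).
\end{equation*}
Pairing with $\rho\in\cM_+$ and summing over $\alpha$, we find
\begin{equation}\label{eq:pairing}
\langle\vec P_t\xi,R(\rho)\vec P_t\xi\rangle\leq e^{-2t}\sum_\alpha\tau(\abs{\xi_\alpha}^2P_t\rho)=e^{-2t}\langle\xi,R(P_t\rho)\xi\rangle
\end{equation}
for all $\xi$ with components in $\cM$. These are dense in $\cH$, so (iii) holds.

As $\cN$ was arbitrary, Lemma \ref{lem:intertwining} yields $\CGE(1,\infty)$, and Proposition \ref{prop:MLSI} yields $\CLSI(2)$.

For optimality take $\cN=\mathbb C$ and $a=\lambda_s+\lambda_s^\ast$ with $s\in S$, so that $\cL a=a\neq0$ and $\tau(a)=0$. With $\rho=1$, the estimate \eqref{eq:GE} becomes $e^{-2t}\leq e^{-2Kt}$, which forces $K\leq1$. With $\rho=1+\epsilon a$ we have $E\rho=1$ and
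\begin{equation*}
\Ent(\rho)=\tfrac12\epsilon^2\norm a_2^2+O(\epsilon^3),\qquad\cI(\rho)=\epsilon\,\tau(a\log\rho)=\epsilon^2\norm a_2^2+O(\epsilon^3),
\end{equation*}
so $\MLSI(\lambda)$ forces $\lambda\leq2$.
\end{proof}

\begin{remark}
The multiplier $e^{-t\abs g}$ also satisfies (i) and (ii). It is the intertwiner used for group von Neumann algebras in \cite[Section 3]{WZ21}, where it gives $K=0$. It agrees with ours on the support of every gradient, so the whole gain comes from the additional damping on edges off the geodesic.
\end{remark}

\section{Generators built from commuting projections}\label{sec:projections}

In this section we recover \cite[Theorem 5.1]{WZ21}, the starting point of the original proof, from Lemma \ref{lem:intertwining}. For matrix algebras, intertwiners for dephasing semigroups and for commuting jump operators are constructed in \cite{MWZ24}. We write ours as an average over biased signs, a familiar device on the discrete cube (see e.g.\ \cite{IHV20}).

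\begin{theorem}[Wirth--Zhang]
Let $p_1,\dots,p_n$ be commuting projections in a finite von Neumann algebra $\cM$. The semigroup generated by $\cL x=\sum_j[p_j,[p_j,x]]$ is $\Gamma$-regular and satisfies $\CGE(1,\infty)$ for every operator mean.
\end{theorem}

\begin{proof}
Since $p_j$ may be replaced by $p_j\otimes1$, it is enough to prove $\GE(1,\infty)$. A differential calculus is given by $\cH=\bigoplus_jL^2(\cM)$ with componentwise actions, $(\cJ\xi)_j=-\xi_j^\ast$ and $\partial_jx=[p_j,x]$. The automorphisms $\theta_j(x)=(1-2p_j)x(1-2p_j)$ are commuting self-adjoint involutions on $L^2(\cM)$. They commute with every $\partial_k$, and we have $\theta_j\partial_j=-\partial_j$ and $\cL=\frac12\sum_j(1-\theta_j)$.

Let $\epsilon_1,\dots,\epsilon_n$ be independent signs with mean $e^{-t}$, and let $\theta$ be the product of those $\theta_j$ for which $\epsilon_j=-1$. Then $P_t=\IE\,\theta$. Put
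\begin{equation*}
(\vec P_t\xi)_j=e^{-t}\,\IE[\epsilon_j\theta(\xi_j)].
\end{equation*}
This operator commutes with $\cJ$. It is positive, because $\IE[\epsilon_j\theta]$ is the product of the commuting positive operators $\frac{1+e^{-t}}2-\frac{1-e^{-t}}2\theta_j$ and $\frac{1+e^{-t}}2+\frac{1-e^{-t}}2\theta_k$, $k\neq j$. As $\epsilon_j\theta\partial_j$ does not depend on $\epsilon_j$,
\begin{equation*}
\partial_jP_t=\IE[\theta\partial_j]=\IE[\epsilon_j]\,\IE[\epsilon_j\theta\partial_j]=(\vec P_t\partial)_j.
\end{equation*}
Finally, $\abs{\IE X}^2\leq\IE\abs X^2$ gives $\abs{(\vec P_t\xi)_j}^2\leq e^{-2t}P_t(\abs{\xi_j}^2)$ for $\xi_j\in\cM$. Condition (iii) follows as in \eqref{eq:pairing}, and Lemma \ref{lem:intertwining} applies.
\end{proof}

\begin{thebibliography}{MWZ24}

\bibitem[BE85]{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, 177--206. Springer, 1985.

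\bibitem[BGJ20a]{BGJ20a} M.~Brannan, L.~Gao and M.~Junge. Complete logarithmic Sobolev inequalities via Ricci curvature bounded below. arXiv:2007.06138, 2020.

\bibitem[BGJ20b]{BGJ20b} M.~Brannan, L.~Gao and M.~Junge. Complete logarithmic Sobolev inequality via Ricci curvature bounded below II. arXiv:2008.12038, 2020.

\bibitem[CM17]{CM17} E.~A. Carlen and J.~Maas. Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance. \emph{J. Funct. Anal.} 273:1810--1869, 2017.

\bibitem[CS03]{CS03} F.~Cipriani and J.-L. Sauvageot. Derivations as square roots of Dirichlet forms. \emph{J. Funct. Anal.} 201:78--120, 2003.

\bibitem[Haa79]{Haa79} U.~Haagerup. An example of a non nuclear $C^\ast$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50:279--293, 1979.

\bibitem[IHV20]{IHV20} P.~Ivanisvili, R.~van Handel and A.~Volberg. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192:665--678, 2020.

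\bibitem[JZ15]{JZ15} M.~Junge and Q.~Zeng. Noncommutative martingale deviation and Poincar\'e type inequalities with applications. \emph{Probab. Theory Related Fields} 161:449--507, 2015.

\bibitem[KA80]{KA80} F.~Kubo and T.~Ando. Means of positive linear operators. \emph{Math. Ann.} 246:205--224, 1980.

\bibitem[LJL20]{LJL20} H.~Li, M.~Junge and N.~LaRacuente. Graph H\"ormander systems. arXiv:2006.14578, 2020.

\bibitem[MWZ24]{MWZ24} F.~M\"unch, M.~Wirth and H.~Zhang. Intertwining curvature bounds for graphs and quantum Markov semigroups. arXiv:2401.05179, 2024.

\bibitem[Wir18]{Wir18} M.~Wirth. A noncommutative transport metric and symmetric quantum Markov semigroups as gradient flows of the entropy. arXiv:1808.05419, 2018.

\bibitem[Wir26]{Wir26} M.~Wirth. Rigidity in the Lichnerowicz inequality for word-length semigroups. arXiv:2611.27204, 2026.

\bibitem[WZ21]{WZ21} M.~Wirth and H.~Zhang. Complete gradient estimates of quantum Markov semigroups. \emph{Comm. Math. Phys.} 387:761--791, 2021. Numbering as in arXiv:2007.13506.

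\bibitem[XZ26]{XZ26} X.~Xie and H.~Zhang. Sharp hypercontractivity for free group von Neumann algebras. arXiv:2606.03423, 2026.

\bibitem[Yao26]{Yao26} G.~Yao. Sharp logarithmic Sobolev inequalities on free groups by variational comparison. arXiv:2609.17303, 2026.

\end{thebibliography}

\end{document}
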